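\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\dl}{\,\frac{\dd\ell}{\ell}}
\let\phi=\varphi
\let\epsilon=\varepsilon
\allowdisplaybreaks

\begin{document}

\title[Reflected L\'evy processes in a $3/4$-plane]{Stationary reflected L\'evy processes in a $3/4$-plane: A Spitzer-type formula via a convolution algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fayolle, Franceschi and Raschel proposed an integral formula for the stationary distribution of a non-degenerate Brownian motion with oblique reflection in a three-quarter plane. We solve this problem, under the same drift conditions, for every planar L\'evy process without negative jumps. The covariance matrix may be singular or zero, and only a first moment is needed. The stationary distribution exists, is unique, and is given by a two-dimensional analogue of Spitzer's identity. In the Brownian case, our analysis also corrects the earlier formula.
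\end{abstract}
\maketitle

\section{Introduction}

\subsection{Reflected processes in a three-quarter plane}
Obliquely reflected Brownian motion in a wedge goes back to \cite{VW,Wi}. In a convex wedge, the Laplace transform of its stationary distribution was computed in \cite{FR} and classified in \cite{BEFHR}. The half-plane was treated recently in \cite{Fl}, and \cite{Fr} surveys the subject. Non-convex wedges reduce to the three-quarter plane by a linear map. For this domain, Fayolle, Franceschi and Raschel obtained a vector boundary value problem (BVP) in \cite{FFR1}. In \cite{FFR2} they stated a scalar BVP, and deduced from it an integral formula, \cite[Thm~4.3]{FFR2}.

These works require continuous paths and an invertible covariance matrix. In the quarter plane, several other models have been solved: random walks that are skip-free towards the axes \cite{CB,Co}, L\'evy inputs with independent coordinates \cite{BI} or ordered jumps \cite{BBRW}, and degenerate Brownian motions \cite{IK}. In the three-quarter plane, singular covariance matrices are explicitly left aside in \cite{FFR2}, and we know of no earlier formula for L\'evy inputs with jumps.

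\subsection{Main results and scheme of the proofs}
We remove both restrictions. Let $X=(X^1,X^2)$ be a L\'evy process without negative jumps, reflected along $R_1$ and $R_2$ on the two negative half-axes. Assume only the drift conditions \eqref{eq:drift}, which are those of \cite{FFR2}. Let $\tau$ be the time at which the \emph{unreflected} process enters the negative quadrant, and put
\begin{equation}\label{eq:alpha}
\alpha_R(p)=\exp\int_0^\infty\Ee_{\ell R}\bigl[e^{pX^1_\tau}-e^{X^1_\tau}\bigr]\dl,\qquad
\beta_R(q)=\exp\int_0^\infty\Ee_{\ell R}\bigl[e^{qX^2_\tau}-e^{X^2_\tau}\bigr]\dl .
\end{equation}
Theorem~\ref{thm:main} states that there is exactly one stationary distribution, and that the Laplace transforms of its boundary measures are constant multiples of
\[
\frac{\alpha_{R_1}\alpha_{e_2}}{\alpha_{R_2}}\qquad\text{and}\qquad\frac{\beta_{R_2}\beta_{e_1}}{\beta_{R_1}},
\]
where $(e_1,e_2)$ is the canonical basis. The law of $X_\tau$ does not depend on the reflection. We do not claim a closed form for it in general, but it is given by a convergent series of half-plane kernels (Remark~\ref{rem:series}).

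Section~\ref{sec:ex} gives closed forms in three cases, two of them outside the scope of \cite{FFR2}. It also shows that the scalar BVP of \cite{FFR2} does not hold in general (Remark~\ref{rem:error}). The gluing function has to be built from the opening $\zeta$ of the wedge, and not from $2\pi-\zeta$.

With jumps, the kernel is no longer algebraic, and the usual continuation on its zero set is not available. We proceed instead in three steps.
\begin{enumerate}
\item[(i)] The functional equation says that two distributions, carried by two half-planes, have the same potential in the negative quadrant. Such pairs can be multiplied by convolution (Section~\ref{sec:alg}).
\item[(ii)] Taking exponentials of pairs factorizes the reflection polynomials (Section~\ref{sec:fact}).
\item[(iii)] The unknown pair, divided by these factors, is a polynomial in a gluing function. Positivity forces this polynomial to be constant (Section~\ref{sec:main}).
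\end{enumerate}
Starting from Fourier transforms and cutting the domain into two convex pieces are ideas of \cite{FFR1,FFR2}. Step (ii) is modelled on the proofs by Wendel \cite{We} and Baxter \cite{Ba} of Spitzer's one-dimensional identity \cite{Sp}. Hitting points were used by Cohen \cite{Co} to study walks in the quarter plane.

\section{Reflected L\'evy processes in a three-quarter plane}

\subsection{Definition of the process}
Let $Q=[0,\infty)^2$ and $N=(-\infty,0)^2$. The three-quarter plane $S=\R^2\setminus N$ is the union of $S_1=\{z_2\ge0\}$ and $S_2=\{z_1\ge0\}$. Its sides are $F_1=(-\infty,0]\times\{0\}$ and $F_2=\{0\}\times(-\infty,0]$, and we write $F_j^\circ=F_j\setminus\{0\}$.

Let $X$ be an integrable planar L\'evy process with mean $\mu$, whose L\'evy measure $\Lambda$ is carried by $Q$. Under $\Pp_x$ it starts from $x$. For $\Re p,\Re q\le0$ we have $\Ee_0e^{pX_t^1+qX_t^2}=e^{tK(p,q)}$, with the \emph{kernel}
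\[
K(p,q)=\tfrac12(\sigma_1p^2+2\rho pq+\sigma_2q^2)+\mu_1p+\mu_2q+\int_Q\bigl(e^{py_1+qy_2}-1-py_1-qy_2\bigr)\Lambda(\dd y).
\]
The matrix $\Sigma=\bigl(\begin{smallmatrix}\sigma_1&\rho\\\rho&\sigma_2\end{smallmatrix}\bigr)$ is positive semidefinite. The reflection vectors are $R_1=(r_1,1)$ and $R_2=(1,r_2)$. Our standing assumption is
\begin{equation}\label{eq:drift}
\mu_1<0,\qquad\mu_2<0,\qquad\mu_1-r_1\mu_2>0,\qquad\mu_2-r_2\mu_1>0.
\end{equation}
Thus $r_1>\mu_1/\mu_2>0$, $r_2>\mu_2/\mu_1>0$ and $r_1r_2>1$.

A \emph{reflected process} is an adapted $S$-valued process
\begin{equation}\label{eq:Z}
Z_t=Z_0+X_t+R_1L_t^1+R_2L_t^2,
\end{equation}
on a filtered space where $X$ starts from $0$ and is a L\'evy process for the filtration. Each $L^j$ is adapted, continuous and non-decreasing, $L^j_0=0$, and $\dd L^j$ is carried by $\{t:Z_t\in F_j\}$. A probability $\Pi$ is a \emph{stationary distribution} if some reflected process has law $\Pi$ at all times. We do not assume uniqueness in law for \eqref{eq:Z}.

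Put $L=L^1+L^2$ and $c_0=\min(1,r_1,r_2)$. One coordinate of $Z_s$ is non-negative, whereas both are non-positive when $L$ increases. Hence
\begin{equation}\label{eq:osc}
c_0(L_t-L_s)\le\sup_{s\le s'\le t}\max_j\,(X_s^j-X_{s'}^j).
\end{equation}
In particular, the \emph{boundary measures} $\nu_j=\Ee\int_0^1 1_{\{Z_t\in\cdot\}}\dd L_t^j$ are finite. They may have an atom at the vertex. The following is proved in Appendix~\ref{app}.

\begin{prop}\label{prop:exist}
There is at least one stationary distribution.
\end{prop}

\subsection{The functional equation}
Let $\mathcal E$ be the convolution algebra of finite sums of derivatives of finite signed measures on $\R^2$. \emph{We use the same letter for $m\in\mathcal E$ and for its transform $\langle m,e^{pz_1+qz_2}\rangle$, and we write convolution as a product.} Thus $1=\delta_0$. The transform of a measure on the horizontal (resp.\ vertical) axis is a function of $p$ (resp.\ $q$). As in \cite{FFR2}, we write $A=\nu_1$ and $B=\nu_2$. Set
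\[
u_R=R\cdot(p,q),\qquad u=u_{R_1}=r_1p+q,\qquad v=u_{R_2}=p+r_2q.
\]
These are elements of $\mathcal E$ supported at $0$. By Taylor's formula, $K$ is an element of $\mathcal E$ \emph{supported in $Q$}.

\begin{prop}
Every stationary distribution satisfies
\begin{equation}\label{eq:fe}
\boxed{K\Pi+uA+vB=0,}
\end{equation}
and
\begin{equation}\label{eq:mass}
A(0)=\frac{\mu_1r_2-\mu_2}{1-r_1r_2}>0,\qquad B(0)=\frac{\mu_2r_1-\mu_1}{1-r_1r_2}>0.
\end{equation}
\end{prop}
\begin{proof}
For imaginary $p,q$, apply It\^o's formula to $e^{pZ^1_t+qZ^2_t}$ on $[0,1]$ and take expectations. This gives \eqref{eq:fe}. Its first-order terms at the origin give $\mu+A(0)R_1+B(0)R_2=0$.
\end{proof}

\section{The algebra of matched pairs}\label{sec:alg}

We use three classical facts \cite[\S I.4, \S VII.1 and \S II.5]{Be}.
\begin{itemize}
\item The potential measure of a L\'evy process with non-zero mean is \emph{translation bounded}: the masses of the unit balls are bounded.
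\item A real L\'evy process with negative mean and no negative jumps, started from $0$, enters $(-\infty,0)$ immediately.
\item For a planar L\'evy process, the probability of hitting $0$ vanishes for Lebesgue-almost every starting point.
\end{itemize}

Let $G=\int_0^\infty\Pp_0(X_t\in\cdot)\,\dd t$. Products of $G$ with elements of $\mathcal E$ are well defined and associative, and $KG=-1$. For $m,m'\in\mathcal E$, write
\[
m\sim m'\quad\text{if}\quad G(m-m')\text{ vanishes in }N.
\]
Since $S+Q=S$, this relation is preserved under multiplication by an element of $\mathcal E$ supported in $Q$.

\subsection{Entrance into the negative quadrant}
Let $\tau=\inf\{t\ge0:X_t\in N\}$. The function $z\mapsto\max(z_1,z_2)$ is subadditive, and $\Ee_0\max(X_T^1,X_T^2)<0$ for large $T$. Comparison with a random walk of negative mean therefore shows that $\Ee_x\tau$ is finite and locally bounded in $x$.

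If $x\in S$, then $X_\tau\in F_1\cup F_2$, because the jumps lie in $Q$. If $x\in F_1^\circ\cup F_2^\circ$, then $\tau=0$ almost surely. For a finite signed measure $m$ on $S$, put
\[
H[m]=\int\Pp_x(X_\tau\in\cdot)\,m(\dd x),
\]
and let $H_j[m]$ be the restriction of $H[m]$ to $F_j^\circ$.

\begin{lem}\label{lem:H}
\mbox{}
\begin{enumerate}
\item We have $m\sim H[m]$. Moreover, $m\sim0$ if and only if $H[m]=0$.
\item If $R\in Q$ is not parallel to $\mu$ and $c>0$, then $\sup_{y\in S}\int_0^\infty\Ee_{y+\ell R}\,e^{-c|X_\tau|}\,\dd\ell<\infty$.
\item As $\ell\to\infty$, $X^1_\tau\to-\infty$ in probability under $\Pp_{\ell R_2}$, under $\Pp_{\ell e_2}$, and under $\Pp_{y-\ell e_1}$ locally uniformly in $y\in S_1$. The same holds with the indices $1,2$ exchanged.
\item For $j=1,2$ and almost every $\ell>0$, $\Pp_{\ell e_j}(X_\tau=0)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By the strong Markov property, $G(m-H[m])$ is the expected occupation measure before $\tau$, which vanishes in $N$. Conversely, suppose $m\sim0$. For $g\ge0$ bounded with compact support, set
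\[
O_t=\int_0^t1_N(X_s)\,\dd s,\qquad g_k(x)=k1_N(x)\,\Ee_x\int_0^\infty e^{-kO_t}g(X_t)\,\dd t.
\]
Since $O_t>0$ exactly when $t>\tau$, the Markov property gives
\[
\Ee_x\int_0^\infty g_k(X_t)\,\dd t=\Ee_x\int_0^\infty(1-e^{-kO_t})g(X_t)\,\dd t\ \uparrow\ \Ee_x\int_\tau^\infty g(X_t)\,\dd t.
\]
The left side has $m$-integral zero, as $g_k$ vanishes outside $N$. Thus $GH[m]=0$, and we multiply by $K$.

(2) The real L\'evy process $\det(X,R)$ has non-zero mean. Hence the measure
\begin{equation}\label{eq:line}
\int_\R G\delta_{y+\ell R}\,\dd\ell\quad\text{is translation bounded, uniformly in }y.
\end{equation}
For $m\ge0$ we have $GH[m]\le Gm$, and $G$ charges the unit disc. So $\int_0^\infty H[\delta_{y+\ell R}]\,\dd\ell$ is translation bounded as well, uniformly in $y$.

(3) Consider the first passage of $X^2$ below $0$. In each of the three cases, the law of large numbers and \eqref{eq:drift} show that the value of $X^1$ at that time tends to $-\infty$ in probability. When this value is negative, that time is $\tau$.

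(4) Suppose the claim fails for $j=2$. From $x$ with $x_1>0$, the process reaches the vertical axis at height $x_2+Y$, where the law of $Y$ depends only on $x_1$. By Fubini's theorem, it then hits $0$ with positive probability from a set of positive area, which is impossible. The case $j=1$ is symmetric.
\end{proof}

\subsection{Products of pairs}
A \emph{pair} is $m=(m_1,m_2)\in\mathcal E^2$ with $m_j$ supported in $S_j$. Pairs are multiplied componentwise. The \emph{potential} of $m$ is $G(m_1-m_2)$, and $m$ is \emph{matched} if $m_1\sim m_2$. By \eqref{eq:fe},
\begin{equation}\label{eq:stat}
(uA,-vB)\text{ is matched, with potential }\Pi.
\end{equation}

Call $m$ a \emph{multiplier} if $mn$ is matched for every matched pair $n$. Multipliers are matched and form an algebra. This algebra is closed under the following limits: each component is a fixed differential operator applied to a weakly convergent sequence of finite signed measures. Indeed, evaluating $Gm_jn_j$ on a test function amounts to evaluating $m_j$ on a fixed smooth function, bounded together with its derivatives.

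\begin{prop}\label{prop:alg}
Every matched pair of finite signed measures is a multiplier. In particular, such pairs are stable under products and exponentials.
\end{prop}
\begin{proof}
Let $m$ be matched, and suppose first that its potential $U$ is a finite signed measure. Write $U=U_1-U_2$ with $U_j$ carried by $S_j$. Since $m_1-m_2=-KU$, the distribution
\begin{equation}\label{eq:f}
f=m_1+KU_1=m_2+KU_2
\end{equation}
is supported in $S_1\cap S_2=Q$. Let $n$ be matched, with potential $U'$. Using $-KU'=n_1-n_2$, we find
\begin{align*}
G(m_1n_1-m_2n_2)=Un_1+m_2U'&=Un_1+fU'+U_2(n_1-n_2)\\
&=U_1n_1-U_2n_2+fU'.
\end{align*}
The last three terms are supported in $S_1$, $S_2$ and $Q+S=S$ respectively. So $mn$ is matched.

Now let $m$ be any matched pair of finite signed measures. Restrict $m_j$ to the disc of radius $k$ to get $m_{j,k}$, and put $d_k=H[m_{1,k}-m_{2,k}]$. By Lemma~\ref{lem:H}(1), $d_k\to0$ in total variation. The pairs $(m_{1,k}-d_k|_{F_1},\,m_{2,k}+d_k|_{F_2^\circ})$ are matched and converge to $m$. Their potentials are finite because $\Ee_x\tau$ is locally bounded, so they are multipliers.
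\end{proof}

Here are two consequences. Put $\pi_j(x)=\Pp_x(X_\tau\in F_j^\circ)$.

\begin{lem}\label{lem:vertex}
\mbox{}
\begin{enumerate}
\item We have $\Pp_0(\tau=0)=1$. Hence $H[m]=m$ if $m$ is carried by $F_1\cup F_2$, and a matched pair of finite signed measures carried by $F_1$ and $F_2$ respectively is a multiple of $(1,1)$.
\item For $x,y\in Q$, we have $\pi_1(y)\le\pi_1(x+y)+\pi_2(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Otherwise $\Pp_0(\tau>0)=1$ by the zero-one law, and the strong Markov property at $\tau$ gives $X_\tau\ne0$ almost surely. With $h_j=H_j[\delta_0]$, the pair $(1-h_1,h_2)$ is then matched, and so is its square. Applying $H$ to $1-2h_1+h_1^2\sim h_2^2$ gives $h_j^2=h_j$ for both $j$. The Laplace transform of $h_j$ is continuous and vanishes at $+\infty$, so $h_j=0$. But $h_1+h_2$ has mass one.

(2) Put $h=H_2[\delta_x]$ and $h'=H[\delta_y]-H_1[\delta_y]$, of masses $\pi_2(x)$ and $1-\pi_1(y)$. Multiply the matched pairs $(H[\delta_x]-h,\,\delta_x-h)$ and $(H_1[\delta_y],\,\delta_y-h')$. The first component of the product is carried by $F_1^\circ$. Therefore
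\[
0=H[\delta_{x+y}-\delta_yh-\delta_xh'+hh'](F_2)\ge1-\pi_1(x+y)-\pi_2(x)-(1-\pi_1(y)).\qedhere
\]
\end{proof}

\section{Solving the functional equation}

For $R\in Q\setminus\{0\}$ and $\kappa>0$, let
\[
J_R^\kappa=\int_0^\infty\kappa e^{-\kappa\ell}\delta_{\ell R}\,\dd\ell=\frac{\kappa}{\kappa-u_R}.
\]
We abbreviate $E_j=J^1_{e_j}$. The exponential law has no memory, so for a finite signed measure $m$ on $F_j$,
\begin{equation}\label{eq:mem}
J^\kappa_{e_j}m-m(\kappa)J^\kappa_{e_j}\quad\text{is carried by }F_j.
\end{equation}
The transforms of such products are continued meromorphically to the right half-plane.

\subsection{A gluing function}
By Lemma~\ref{lem:H}(1) and (4), the pairs
\[
\xi=\bigl(E_1-H_1[E_1],\,H_2[E_1]\bigr),\qquad
\eta^{(\kappa)}=\bigl(H_1[J^\kappa_{e_2}],\,J^\kappa_{e_2}-H_2[J^\kappa_{e_2}]\bigr)
\]
are matched. By Lemma~\ref{lem:H}(3), the positive measures $\xi_2$ and $\eta_1^{(\kappa)}$ are non-zero. Write $\eta=\eta^{(1)}$, let $\eta(0)$ be the common mass of $\eta_1$ and $\eta_2$, and set
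\[
w_1(p)=\frac1{\eta_1(p)}-\frac1{\eta(0)},\qquad w_2(q)=\frac1{\eta_2(q)}-\frac1{\eta(0)}.
\]

\begin{lem}\label{lem:w}
Each of $1/\xi_j$ and $1/\eta_j^{(\kappa)}$ is a non-constant affine function of $w_j$, with real coefficients independent of $j$. On $[0,\infty)$, the function $w_1$ increases from $0$ to $+\infty$, and $w_2$ decreases from $0$ to $-\infty$.
\end{lem}
\begin{proof}
Let $a=\eta_1^{(\kappa)}(1)>0$ and $b=\xi_2(\kappa)>0$. The pair $\xi\eta^{(\kappa)}-a\xi-b\eta^{(\kappa)}$ is matched. It is carried by the sides by \eqref{eq:mem}, and has no atom at $0$. So it vanishes, by Lemma~\ref{lem:vertex}(1). That is,
\[
a/\eta_j^{(\kappa)}+b/\xi_j=1,\qquad j=1,2.
\]
Both claims follow, since $\eta_1(p)$ and $\xi_2(q)$ decrease to $0$.
\end{proof}

\subsection{Factorization of the reflection polynomials}\label{sec:fact}
For $R\in Q\setminus\{0\}$ and $\kappa>0$, define
\[
\alpha_R^\kappa(p)=\exp\int_0^\infty e^{-\kappa\ell}\,\Ee_{\ell R}\bigl[e^{pX^1_\tau}-1\bigr]\dl,\qquad
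\beta_R^\kappa(q)=\exp\int_0^\infty e^{-\kappa\ell}\,\Ee_{\ell R}\bigl[e^{qX^2_\tau}-1\bigr]\dl.
\]

\begin{prop}\label{prop:fact}
\mbox{}
\begin{enumerate}
\item We have $\int_0^1\Ee_{\ell R}[1\wedge|X_\tau|]\,\dd\ell/\ell<\infty$. Thus $\alpha_R^\kappa$ and $\beta_R^\kappa$ are infinitely divisible probability laws on $F_1$ and $F_2$.
\item There are sub-probability measures $m_R^\kappa$ on $F_1$ and $\widetilde m_R^\kappa$ on $F_2$, weakly convergent as $\kappa\downarrow0$, such that
\[
\alpha_R^\kappa(1)\,\xi_1/\alpha_R^\kappa=E_1-m_R^\kappa,\qquad
\beta_R^\kappa(1)\,\eta_2/\beta_R^\kappa=E_2-\widetilde m_R^\kappa.
\]
\item The following two pairs are multipliers:
\begin{equation}\label{eq:mult}
\bigl(\xi_1/\alpha_R^\kappa,\ (1-u_R/\kappa)\beta_R^\kappa\xi_2\bigr),\qquad
\bigl((1-u_R/\kappa)\alpha_R^\kappa\eta_1,\ \eta_2/\beta_R^\kappa\bigr).
\end{equation}
\end{enumerate}
\end{prop}
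\begin{proof}
For $n>\kappa$, the positive measure $g=\int_0^\infty(e^{-\kappa\ell}-e^{-n\ell})\delta_{\ell R}\,\dd\ell/\ell$ has mass $\|g\|=\log(n/\kappa)$. Put $g_j=H_j[g]-\|H_j[g]\|\delta_0$, so that $g-\|g\|\delta_0\sim g_1+g_2$. Let $\alpha_n=e^{g_1}$ and $\beta_n=e^{g_2}$; these are compound Poisson laws on $F_1$ and $F_2$. By Frullani's integral,
\[
D_n:=e^{\|g\|-g}=\Bigl(1-\frac{u_R}\kappa\Bigr)J_R^n=\frac n\kappa-\Bigl(\frac n\kappa-1\Bigr)J_R^n.
\]
Proposition~\ref{prop:alg} shows that
\begin{equation}\label{eq:three}
(1/\alpha_n,\,D_n\beta_n),\qquad(D_n\alpha_n,\,1/\beta_n),\qquad(\alpha_n,\,1/(D_n\beta_n))
\end{equation}
are matched pairs of finite signed measures.

By \eqref{eq:mem}, $\alpha_n(1)\xi_1/\alpha_n=E_1-m_n$ for a signed measure $m_n$ on $F_1$. Multiplying the first pair in \eqref{eq:three} by $\xi$ gives
\begin{equation}\label{eq:mn}
E_1-m_n\sim\alpha_n(1)D_n\beta_n\xi_2.
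\end{equation}
Apply $H$ and restrict to $F_1$. Since $\beta_n\xi_2$ is carried by $F_2^\circ$,
\[
m_n=H_1[E_1]+\alpha_n(1)(n/\kappa-1)\,H[J_R^n\beta_n\xi_2]\big|_{F_1}\ge0.
\]
Its mass is $1-\alpha_n(1)\xi_2(0)\le1$.

The sequence $\alpha_n(1)$ is non-increasing. Suppose that it tends to $0$, and let $m$ be a vague limit point of $(m_n)$. For $\phi\in C_c^\infty(N)$, the function $h(x)=\langle G\delta_x,\phi\rangle$ is bounded, with bounded gradient. By \eqref{eq:line} it is integrable along the horizontal axis, so it vanishes at infinity on that axis. Testing \eqref{eq:mn} against $h$, with $D_n=(1-u_R/\kappa)J^n_R$, we obtain $E_1\sim m$ in the limit. Then $\xi_2=H_2[m]=0$, a contradiction. Hence $\lim\alpha_n(1)>0$, and symmetrically $\lim\beta_n(1)>0$. This proves (1).

It follows that $\alpha_n\to\alpha_R^\kappa$ and $\beta_n\to\beta_R^\kappa$ weakly. For $0\le p<1$, the transforms $m_n(p)$ converge to
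\[
\frac1{1-p}-\xi_1(p)\exp\Bigl(-\int_0^\infty e^{-\kappa\ell}\,\Ee_{\ell R}\bigl[e^{pX_\tau^1}-e^{X_\tau^1}\bigr]\dl\Bigr).
\]
By monotone convergence, this function is continuous at $p=0$, it has a limit as $\kappa\downarrow0$, and that limit is continuous at $p=0$. The continuity theorem for Laplace transforms gives the weak convergence $m_n\to m_R^\kappa$, and then that of $m_R^\kappa$ as $\kappa\downarrow0$. With the symmetric argument, this proves (2).

For (3), multiply the first two pairs in \eqref{eq:three} by $\xi$ and $\eta$ respectively, and let $n\to\infty$.
\end{proof}

Suppose that $R\in Q$ is not parallel to $\mu$, as is the case for $R_1,R_2,e_1,e_2$. By Proposition~\ref{prop:fact}(1) and Lemma~\ref{lem:H}(2), the integrals \eqref{eq:alpha} converge absolutely for $\Re p,\Re q>0$. Moreover, as $\kappa\downarrow0$,
\begin{equation}\label{eq:lim}
\frac{\alpha_R^\kappa(p)}{\alpha_R^\kappa(1)}\to\alpha_R(p),\qquad
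\frac{\beta_R^\kappa(q)}{\beta_R^\kappa(1)}\to\beta_R(q),\qquad
\frac{\alpha_R^\kappa(1)\beta_R^\kappa(1)}\kappa\to k_R\in(0,\infty).
\end{equation}
For the last limit, note that the logarithm of the ratio is $\int_0^\infty(e^{-\kappa\ell}\Ee_{\ell R}e^{-|X_\tau|}-e^{-\ell})\,\dd\ell/\ell$. The same two estimates give
\begin{equation}\label{eq:atom}
\alpha_R(+\infty)>0\iff\int_0^1\pi_1(\ell R)\dl<\infty,
\end{equation}
and likewise for $\beta_R$ and $\pi_2$.

\begin{lem}\label{lem:e2}
For $p>0$, we have $\alpha_{e_2}(p)=w_1(1)/w_1(p)$.
\end{lem}
\begin{proof}
Take $R=e_2$ in \eqref{eq:three}, so that $1/D_n=\kappa/n+(1-\kappa/n)J_{e_2}^\kappa$. By \eqref{eq:mem} and Lemma~\ref{lem:vertex}(1), the third pair equals $c_n\eta^{(\kappa)}+d_n(1,1)$, where $c_n=(1-\kappa/n)/\beta_n(\kappa)$ and $d_n\ge0$ is the atom of $\alpha_n$ at $0$. Letting $n\to\infty$, we get
\[
\alpha_{e_2}^\kappa(p)=c\,\eta_1^{(\kappa)}(p)+d,\qquad
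\frac\kappa{(\kappa-q)\beta_{e_2}^\kappa(q)}=c\,\eta_2^{(\kappa)}(q)+d,\qquad d\ge0.
\]
As $q\to+\infty$, the left side of the second identity is negative and $\eta_2^{(\kappa)}(q)\to0$. So $d=0$. Lemma~\ref{lem:w} now gives $1/\alpha_{e_2}^\kappa=1+C_\kappa w_1$ for a constant $C_\kappa$. By Lemma~\ref{lem:H}(3), $\alpha_{e_2}^\kappa(1)\to0$ as $\kappa\downarrow0$. Hence $C_\kappa\to\infty$, and \eqref{eq:lim} gives the claim.
\end{proof}

\subsection{The stationary distribution}\label{sec:main}

\begin{thm}\label{thm:main}
Let $X$ be an integrable planar L\'evy process without negative jumps, and assume \eqref{eq:drift}. Then there is exactly one stationary distribution $\Pi$. For $\Re p,\Re q>0$, the transforms of its boundary measures are
\begin{equation}\label{eq:main}
\boxed{A(p)=C_1\,\frac{\alpha_{R_1}(p)\,\alpha_{e_2}(p)}{\alpha_{R_2}(p)},\qquad
B(q)=C_2\,\frac{\beta_{R_2}(q)\,\beta_{e_1}(q)}{\beta_{R_1}(q)},}
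\end{equation}
with the factors \eqref{eq:alpha}. The constants are determined by letting $p,q\downarrow0$ and using \eqref{eq:mass}. Finally, $\Pi=G(uA+vB)$, and its Fourier transform is $-(uA+vB)/K$ wherever $K\ne0$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:exist} and \eqref{eq:stat}, it suffices to prove \eqref{eq:main} for an arbitrary stationary reflected process.

\smallskip
\emph{Step 1: removing the derivatives.} The pair $\omega=\eta(0)(1,1)-\eta$ is a multiplier. Its components have mass zero, and $\omega_j=\eta(0)\eta_jw_j$. With $c_\kappa=\alpha_{R_1}^\kappa(1)\beta_{R_2}^\kappa(1)/\kappa$, define
\[
M_1=c_\kappa\,A\cdot\alpha_{R_2}^\kappa\eta_1\cdot\frac{\xi_1}{\alpha_{R_1}^\kappa}\cdot\omega_1,\qquad
M_2=c_\kappa\,B\cdot\beta_{R_1}^\kappa\xi_2\cdot\frac{\eta_2}{\beta_{R_2}^\kappa}\cdot\omega_2.
\]
By Proposition~\ref{prop:fact}, these are finite signed measures on the two axes. Multiply \eqref{eq:stat} by $\omega$, by the first pair in \eqref{eq:mult} with $R=R_1$, and by the second with $R=R_2$. This gives
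\[
u(1-v/\kappa)M_1\sim-v(1-u/\kappa)M_2.
\]
Multiply by the measure $J^\kappa_{R_1}J^\kappa_{R_2}/\kappa$, which is carried by $Q$. As $u_RJ_R^\kappa/\kappa=J_R^\kappa-1$, we obtain
\begin{equation}\label{eq:key}
M_1+M_2\sim J^\kappa_{R_1}M_1+J^\kappa_{R_2}M_2.
\end{equation}

\smallskip
\emph{Step 2: the right side vanishes as $\kappa\downarrow0$.} Let $\phi$ be a Borel function on $F_1\cup F_2$ with $|\phi(z)|\le e^{-c|z|}$, where $c>0$, and put $h(x)=\Ee_x\phi(X_\tau)$. We claim that
\begin{equation}\label{eq:err}
\langle J^\kappa_{R_j}M_j,h\rangle\to0,\qquad j=1,2.
\end{equation}
We treat $j=1$; the argument for $j=2$ is symmetric. Let $\lambda_\kappa=\alpha_{R_2}^\kappa\eta_1$, a positive measure on $F_1$ of mass $\eta(0)$. For $x\in S$ and $y\in S_1$, put
\[
h_\kappa(x)=\int_0^\infty e^{-\kappa\ell}h(x+\ell R_1)\,\dd\ell,\qquad
\Gamma_\kappa(y)=\langle\delta_y\lambda_\kappa,h_\kappa\rangle.
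\]
These functions are bounded uniformly in $\kappa$, by Lemma~\ref{lem:H}(2). We have
\[
\langle J^\kappa_{R_1}M_1,h\rangle=\beta_{R_2}^\kappa(1)\,\bigl\langle A(E_1-m_{R_1}^\kappa)\omega_1,\Gamma_\kappa\bigr\rangle.
\]
Here $\beta^\kappa_{R_2}(1)\le1$. The measures $A(E_1-m_{R_1}^\kappa)\omega_1$ have mass zero, and their variations are bounded and tight as $\kappa\downarrow0$. So it suffices to show that $\Gamma_\kappa(y)-\Gamma_\kappa(0)\to0$ locally uniformly on $S_1$.

We first move along $R_1$. For $y\in S_1$ and $t\ge0$,
\[
\Gamma_\kappa(y)-e^{-\kappa t}\Gamma_\kappa(y+tR_1)=\int_0^te^{-\kappa\ell}\langle\delta_{y+\ell R_1}\lambda_\kappa,h\rangle\,\dd\ell.
\]
By Lemma~\ref{lem:H}(3), $\alpha_{R_2}^\kappa(1)\to0$, so the mass of $\lambda_\kappa$ escapes to infinity along $F_1$. By the same lemma, $h(y-se_1)\to0$ as $s\to\infty$, locally uniformly in $y\in S_1$. Hence $\Gamma_\kappa(y)-\Gamma_\kappa(y+tR_1)\to0$ locally uniformly in $(y,t)$.

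Next we move along $R_2$. By \eqref{eq:mult}, $(\kappa-v)\lambda_\kappa\sim\kappa\eta_2/\beta_{R_2}^\kappa$. The right side is a measure of norm at most $2\kappa/\beta_{R_2}^\kappa(1)$. By \eqref{eq:lim}, this is $O(\alpha_{R_2}^\kappa(1))=o(1)$. For $y\in Q$ and $t\ge0$, multiply by the measure $\int_0^te^{-\kappa\ell}\delta_{y+\ell R_2}\,\dd\ell$, which is carried by $Q$. We find that
\[
(\delta_y-e^{-\kappa t}\delta_{y+tR_2})\lambda_\kappa
\]
is equivalent under $\sim$ to a measure on $S$ of norm $t\cdot o(1)$. Since $h_\kappa$ is a superposition of translates of $h$ by vectors of $Q$, equivalent measures give it the same integral, by Lemma~\ref{lem:H}(1). Hence $\Gamma_\kappa(y)-\Gamma_\kappa(y+tR_2)\to0$, uniformly for $y\in Q$ and bounded $t\ge0$.

Finally, let $y=aR_1+bR_2$ range over a compact subset of $S_1$ containing $0$, and fix $T$ large. The first move takes $y$ to $TR_1+bR_2\in Q$. The second takes this point to $T(R_1+R_2)$, which does not depend on $y$. This proves \eqref{eq:err}.

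\smallskip
\emph{Step 3: a polynomial identity.} By \eqref{eq:mem}, on the open positive half-axes, $M_1$ is a multiple of $E_1$, and $M_2$ is a linear combination of $E_2$ and $E_2^2$. So there is a pair $P$, depending on $\kappa$, in
\[
\mathcal P=\operatorname{span}\{(1,1),\ \xi,\ \eta,\ \eta^2\},
\]
such that $M_1-P_1$ is carried by $F_1$ and $M_2+P_2$ by $F_2^\circ$. As $P$ is matched, \eqref{eq:key} and Lemma~\ref{lem:vertex}(1) give
\[
(M_1-P_1)+(M_2+P_2)=H[J^\kappa_{R_1}M_1+J^\kappa_{R_2}M_2].
\]
Apply \eqref{eq:err} with $\phi=e^{pz_1}1_{F_1}$ and with $\phi=e^{qz_2}1_{F_2^\circ}$. It follows that $M_1(p)-P_1(p)\to0$ and $-M_2(q)-P_2(q)\to0$ for $p,q\in(0,1)$.

A finite-dimensional space of functions is closed under pointwise limits. Therefore the limit of $(M_1(p),-M_2(q))$, which is given by \eqref{eq:lim}, belongs to $\mathcal P$. Divide it by $\eta(0)\xi\eta^2$ and use Lemma~\ref{lem:w}. We obtain a real polynomial $\Psi$ of degree at most $3$ such that
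\begin{equation}\label{eq:Psi}
\Psi(w_1)=k_{R_2}\,A\,w_1\,\frac{\alpha_{R_2}}{\alpha_{R_1}},\qquad
\Psi(w_2)=-k_{R_1}\,B\,w_2\,\frac{\beta_{R_1}}{\beta_{R_2}}.
\end{equation}
By analyticity, these identities hold for all $p,q>0$.

\smallskip
\emph{Step 4: the polynomial is constant.} By \eqref{eq:Psi} and Lemma~\ref{lem:w}, $\Psi>0$ on $\R\setminus\{0\}$. So its degree is $0$ or $2$. Suppose it is $2$. Then $A\alpha_{R_2}/(w_1\alpha_{R_1})$ has a positive limit as $p\to+\infty$.

Proposition~\ref{prop:fact}(2) gives $|\xi_1(p)|/\alpha_{R_1}(p)\le2$ for $p\ge2$. Since $1/\xi_1$ is affine in $w_1$, the function $1/(w_1\alpha_{R_1})$ is bounded at $+\infty$. So is $A$. Hence $\alpha_{R_2}(+\infty)>0$, and in the same way $\beta_{R_1}(+\infty)>0$.

Now $R_2=R_1/r_1+be_2$ with $b=r_2-1/r_1>0$. By Lemma~\ref{lem:vertex}(2),
\[
\pi_1(\ell be_2)\le\pi_1(\ell R_2)+\pi_2(\ell R_1/r_1).
\]
By \eqref{eq:atom}, this forces $\alpha_{e_2}(+\infty)>0$. That contradicts Lemma~\ref{lem:e2}, because $w_1\to+\infty$.

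Thus $\Psi$ is constant. The formula for $A$ follows from \eqref{eq:Psi}, Lemma~\ref{lem:e2} and analytic continuation. Exchanging the coordinates gives the formula for $B$.
\end{proof}

\begin{rem}\label{rem:series}
The factors \eqref{eq:alpha} can be expanded in terms of the roots of the kernel. For $x\in S_1$, let $\mathsf P_1\delta_x$ be the law of the point where $X$ first reaches the horizontal axis. By optional stopping, its Fourier transform at $p$ is $e^{px_1+qx_2}$, where $(p,q)$ lies on
\[
\mathcal C_1=\{K=0,\ \Re p=0,\ \Re q\le0\}.
\]
Define $\mathsf P_2$ and $\mathcal C_2$ symmetrically, and let $\mathsf P_j^+$ be $\mathsf P_j$ followed by restriction to the open positive half-axis. Then, for $x\in Q$,
\[
H_1[\delta_x]=\sum_{k\ge0}\mathsf P_1(\mathsf P_2^+\mathsf P_1^+)^k\delta_x\Big|_{F_1^\circ}.
\]
Indeed, if $X$ alternates infinitely often between the two positive half-axes before $\tau$, it reaches $0$ by quasi-left-continuity, and then $X_\tau=0$ by Lemma~\ref{lem:vertex}(1). Only the measures $H_1[\delta_{\ell R}]$ enter the definition of $\alpha_R$.
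\end{rem}

\section{Closed forms and comparison with the earlier formula}\label{sec:ex}

Apply \eqref{eq:f} to the pair \eqref{eq:stat}. Since $f\in\mathcal E$ is supported in $Q$, its transform is continuous and of polynomial growth on $\{\Re p\le0,\Re q\le0\}$, and holomorphic inside. It satisfies
\begin{equation}\label{eq:glue}
f=uA\ \text{ on }\mathcal C_1,\qquad f=-vB\ \text{ on }\mathcal C_2.
\end{equation}
For Brownian motion, this is the quickest route to a closed form for \eqref{eq:main}.

\subsection{Non-degenerate Brownian motion}
Let $\Lambda=0$ and $\det\Sigma>0$. A linear map turns $\Sigma$ into the identity and $S$ into the wedge $\{0\le\arg\le\zeta\}$, with $F_1$ at argument $0$ and
\[
\zeta=2\pi-\arccos\bigl(-\rho/\sqrt{\sigma_1\sigma_2}\bigr).
\]
Let $\psi$, $\delta$ and $\zeta-\epsilon$ be the arguments of the images of $-\mu$, $R_1$ and $R_2$. Then \eqref{eq:drift} gives $\zeta-\pi<\zeta-\epsilon<\psi<\delta<\pi$. The curve $K=0$ is parametrized by
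\[
p(z)=a(\cos z-\cos\psi),\qquad a=\bigl(\sigma_2\,\mu^{\top}\Sigma^{-1}\mu/\det\Sigma\bigr)^{1/2},
\]
and $q(z)$, $u(z)$, $v(z)$ are respectively positive multiples of
\[
\cos(\zeta-z)-\cos(\zeta-\psi),\quad\cos(\delta-\psi)-\cos(\delta-z),\quad\cos(\zeta-\epsilon-\psi)-\cos(\zeta-\epsilon-z).
\]

The function $T(z)=-\cos(\pi z/\zeta)$ maps the half-strip $\{0<\Re z<\zeta,\ \Im z>0\}$ onto the upper half-plane. Define $\vartheta:\R\to[0,\pi]$ by
\[
\vartheta(T(z))=\begin{cases}\arg(-u(z)),&z\in i\R_+\cup[0,\psi),\\ \arg v(z),&z\in(\psi,\zeta]\cup(\zeta+i\R_+).\end{cases}
\]

\begin{prop}\label{prop:BM}
There is $C>0$ such that, for $0<\Re z<\pi$, $\Im z>0$ and $\Re p(z)\ge0$,
\[
A(p(z))=-\frac C{u(z)}\exp\left(\frac1\pi\int_\R\Bigl(\frac1{t-T(z)}-\frac t{1+t^2}\Bigr)\vartheta(t)\,\dd t\right).
\]
\end{prop}
\begin{proof}
For $z=x+iy$, the vector $(\Re p,\Re q)$ is an affine function of the point $e^{ix}\cosh y$, and it vanishes at $e^{i\psi}$. For fixed $y\ne0$, the lines $\Re p=0$ and $\Re q=0$ are thus two crossing chords of the circle described by this point. As $x$ runs from $0$ to $\zeta$, we meet an interval where $\Re p\ge0$, then one where $\Re p,\Re q<0$, then one where $\Re q\ge0$. The middle interval shrinks to $\psi$ as $y\to0$.

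Define $\Phi$ to be $uA$, $f$ and $-vB$ on these three regions. By \eqref{eq:glue} and Morera's theorem, $\Phi$ is holomorphic in the strip $0<\Re z<\zeta$. It vanishes at $\psi$ and has polynomial growth in $T$.

The exponential $\Phi_0$ in the statement has boundary argument $\vartheta$, as does $-\Phi$. Its only zero is a simple one at $\psi$. At infinity, $|\Phi_0|\asymp|T|^{(\delta+\epsilon-\pi)/\pi}$, because $\vartheta$ tends to $\delta$ at $-\infty$ and to $\pi-\epsilon$ at $+\infty$, at a polynomial rate. By Schwarz reflection, $\Phi/\Phi_0$ is a polynomial in $T$. Along $i\R_+$ we have $\Phi=uA=O(|T|^{\zeta/\pi})$. Since $\delta+\epsilon>\zeta$, the polynomial is constant.
\end{proof}

\begin{rem}\label{rem:error}
The formula of \cite[Thm~4.3]{FFR2} involves the exponent $\pi/(2\pi-\zeta)$ where we have $\pi/\zeta$. It rests on \cite[Prop.~A.1]{FFR2}, which asserts that $uA+vB=0$ at every zero of $K$ in a product of two cut planes containing $[0,\infty)^2$. This cannot hold. At the zero $(0,q)$ with $q=-2\mu_2/\sigma_2>0$, we have $uA+vB=q(A(0)+r_2B(q))>0$. The relation is valid only for the branches reached through the middle region in the proof above.

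The BVP of \cite[Thm~4.1]{FFR2} also fails in general. The function $\Phi/u$ is even about $0$, and $\Phi/v$ is even about $\zeta$. These symmetries continue $\Phi$ meromorphically to $\mathbb C$, with at most exponential growth as $\Im z\to\infty$ in vertical strips. That BVP says that $\Phi/v$ is also even about $\zeta-2\pi$. Then $\Phi$ would be $4\pi$-periodic, and hence meromorphic at $0$ as a function of $e^{iz/2}$. But
\[
|\Phi(it)|\asymp e^{\theta t}\quad(t\to+\infty),\qquad\theta=(\delta+\epsilon-\pi)/\zeta\in(0,1).
\]
So the BVP can hold only if $\theta=1/2$. For example, $\Sigma=I$, $\mu=(-1,-1)$ and $r_1=r_2=\sqrt3$ give $\theta=4/9$.
\end{rem}

\subsection{Brownian motion with correlation $-1$}
Let $\Lambda=0$ and $\sigma_1=\sigma_2=-\rho=1$, and put $b=-2(\mu_1+\mu_2)$. Then
\begin{equation}\label{eq:deg}
A(p)=\frac{A(0)\,\gamma}{\gamma+\mu_2+\sqrt{\mu_2^2+bp}},\qquad\gamma=\frac{2(\mu_1-r_1\mu_2)}{1+r_1}.
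\end{equation}
To see this, parametrize the parabola $K=0$ by $s=p-q$, so that $p=s(s-2\mu_2)/b$ and $q=s(s+2\mu_1)/b$. Let $\Phi=uA$ where $\Re s\ge0$ and $\Re p\ge0$, and $\Phi=-vB$ where $\Re s\le0$ and $\Re q\ge0$. Elsewhere we have $\Re p,\Re q<0$, and we let $\Phi=f$.

By \eqref{eq:glue}, $\Phi$ is entire with polynomial growth. Since $A$ is bounded, $\Phi$ is a polynomial of degree at most $2$. It is positive for $s>0$ and negative for $s<0$, so it is a multiple of $s$. As $u=(1+r_1)s(s+\gamma)/b$, we get \eqref{eq:deg}.

\subsection{Ordered inputs}
Suppose that $Y=cX^2-X^1$ is non-decreasing for some $c>0$. This allows jumps, as in \cite{BBRW}. Up to exchanging the axes, it also covers Brownian motion with correlation $+1$.

Let $W^R_\ell$ be the height at which $\ell R+X$ first reaches the vertical axis, where $X_0=0$. As a process in $\ell$, it is a L\'evy process without negative jumps. If $W^R_\ell>0$, the monotonicity of $Y$ prevents a later visit to $F_2^\circ$. Thus $X^2_\tau$ has the law of $\min(0,W_\ell^R)$ under $\Pp_{\ell R}$.

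By the Wiener--Hopf factorization \cite[Ch.~VI and VII]{Be}, $\beta_R^\kappa$ is therefore the law of the infimum of $W^R$ up to an independent exponential time of rate $\kappa$, and minus this infimum is exponentially distributed or zero. The mean of $W^R$ is negative for $R=R_1,e_1$, which gives $\beta_{R_1}=\beta_{e_1}=1/q$. It is positive for $R=R_2$; let $\gamma\in(0,\infty]$ be the rate of the exponential variable $-\inf_\ell W_\ell^{R_2}$. We obtain
\[
B(q)=\frac{B(0)}{1+q/\gamma},\qquad u(p,q)A(p)=-\frac{B(0)\,v(p,q)}{1+q/\gamma}\quad\text{on }\mathcal C_1.
\]
The first formula is \eqref{eq:main}. For the second, \eqref{eq:stat} gives $(1+q/\gamma)uA+B(0)v\sim0$. Multiply by any smooth density with compact support in $\{0<z_1<cz_2\}$. The result is a measure carried by $S_1\cap\{z_1\le cz_2\}$, where $H=\mathsf P_1$. Its transform therefore vanishes on $\mathcal C_1$.

\appendix
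\section{Existence of a stationary distribution}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
For $0<\epsilon<1$, let $Z^\epsilon$ start from $(1,1)$ and follow the increments of $X$. Whenever it reaches $F_1$ (resp.\ $F_2^\circ$), push it by $\epsilon R_1$ (resp.\ $\epsilon R_2$). Between two pushes, a coordinate of $X$ must drop by $c_0\epsilon$, so the pushes do not accumulate. Equation \eqref{eq:Z} holds with $L^{\epsilon,j}$ equal to $\epsilon$ times the number of pushes of type $j$. The bound \eqref{eq:osc} holds with $c_0\epsilon$ added on the right. In particular, $\Ee L_t^\epsilon\le C(1+t)$.

Choose $b_1\in(\mu_1/\mu_2,r_1)$ and $b_2\in(\mu_2/\mu_1,r_2)$, and put $n_1=(-1,b_1)$, $n_2=(b_2,-1)$. Then $n_j\cdot\mu<0$ and $n_j\cdot R_j<0$. Since $b_1b_2>1$, we have $\max_jn_j\cdot z>0$ on $S\setminus\{0\}$. The function
\[
V(z)=\bigl(1+(n_1\cdot z)_+^3+(n_2\cdot z)_+^3\bigr)^{1/3}
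\]
is $C^2$, with bounded first and second derivatives. It satisfies $R_j\cdot\nabla V\le0$ on $F_j$ and $\mu\cdot\nabla V\le0$ everywhere. Moreover, $\mu\cdot\nabla V\le-c<0$ on $S\cap\{|z|\ge1\}$.

Let $V_M(z)=MV(z/M)$ for $M\ge1$, and let $\mathcal G$ be the generator of $X$. On $S$,
\[
\mathcal GV_M\le-c1_{\{|z|\ge M\}}+\gamma_M,\qquad\gamma_M=\frac CM+C\int\min\Bigl(|y|,\frac{|y|^2}M\Bigr)\Lambda(\dd y),
\]
and $\gamma_M\to0$ as $M\to\infty$. Each push increases $V_M$ by at most $C\epsilon^2$. Let $T$ be uniform on $[0,1/\epsilon]$ and independent of $X$. Dynkin's formula on $[0,1/\epsilon]$ gives
\[
\limsup_{\epsilon\to0}\Pp(|Z_T^\epsilon|\ge M)\le\gamma_M/c.
\]
So $Z_T^\epsilon$ is tight as $\epsilon\to0$.

Since $X$ has no negative jumps, the right side of \eqref{eq:osc} tends to $0$ with $t-s$, locally uniformly. Hence the processes $L^{\epsilon,j}_{T+\cdot}-L_T^{\epsilon,j}$ are tight, with continuous limits. Take a joint weak limit point of these two processes, of $Z_T^\epsilon$ and of $X_{T+\cdot}-X_T$.

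The limit satisfies \eqref{eq:Z}, with $Z$ in $S$. The increments of $X$ remain independent of the joint past. The bound $\int_0^t\operatorname{dist}(Z^\epsilon_{T+s},F_j)\,\dd L_{T+s}^{\epsilon,j}\le C\epsilon(L^\epsilon_{T+t}-L_T^\epsilon)$ passes to the limit because $L^j$ is continuous. So $\dd L^j$ is carried by $\{Z\in F_j\}$. Finally, the laws of $Z^\epsilon_{T+t}$ and $Z_T^\epsilon$ differ by at most $2t\epsilon$ in total variation. Thus the law of $Z_t$ does not depend on $t$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBRW} E.~S. Badila, O.~J. Boxma, J.~A.~C. Resing and E.~M.~M. Winands. Queues and risk models with simultaneous arrivals. \emph{Adv. Appl. Probab.} 46, 2014.
\bibitem{Ba} G.~Baxter. An analytic problem whose solution follows from a simple algebraic identity. \emph{Pacific J. Math.} 10, 1960.
\bibitem{Be} J.~Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.
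\bibitem{BEFHR} M.~Bousquet-M\'elou, A.~Elvey Price, S.~Franceschi, C.~Hardouin and K.~Raschel. On the stationary distribution of reflected Brownian motion in a wedge: differential properties. arXiv:2101.01562.
\bibitem{BI} O.~Boxma and J.~Ivanovs. Two coupled L\'evy queues with independent input. \emph{Stoch. Syst.} 3, 2013.
\bibitem{Co} J.~W. Cohen. \emph{Analysis of Random Walks}. IOS Press, 1992.
\bibitem{CB} J.~W. Cohen and O.~J. Boxma. \emph{Boundary Value Problems in Queueing System Analysis}. North-Holland, 1983.
\bibitem{FFR1} G.~Fayolle, S.~Franceschi and K.~Raschel. On the stationary distribution of reflected Brownian motion in a non-convex wedge. arXiv:2102.11754.
\bibitem{FFR2} G.~Fayolle, S.~Franceschi and K.~Raschel. Stationary Brownian motion in a $3/4$-plane: Reduction to a Riemann--Hilbert problem via Fourier transforms. \emph{Indag. Math.} 34(5):874--890, 2023. Statement numbers refer to arXiv:2206.12859.
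\bibitem{Fl} J.~Flin. Stationary distribution of Brownian motion in the half-plane with two-sided reflections. arXiv:2604.27951.
\bibitem{Fr} S.~Franceschi. How to study reflected Brownian motion in a quadrant via kernel functional equations? A short survey. arXiv:2606.06187.
\bibitem{FR} S.~Franceschi and K.~Raschel. Integral expression for the stationary distribution of reflected Brownian motion in a wedge. \emph{Bernoulli} 25(4B):3673--3713, 2019.
\bibitem{IK} T.~Ichiba and I.~Karatzas. Degenerate competing three-particle systems. \emph{Bernoulli} 28, 2022.
\bibitem{Sp} F.~Spitzer. A combinatorial lemma and its application to probability theory. \emph{Trans. Amer. Math. Soc.} 82, 1956.
\bibitem{VW} S.~R.~S. Varadhan and R.~J. Williams. Brownian motion in a wedge with oblique reflection. \emph{Comm. Pure Appl. Math.} 38, 1985.
\bibitem{We} J.~G. Wendel. Spitzer's formula: a short proof. \emph{Proc. Amer. Math. Soc.} 9, 1958.
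\bibitem{Wi} R.~J. Williams. Reflected Brownian motion in a wedge: semimartingale property. \emph{Z. Wahrsch. Verw. Gebiete} 69, 1985.
\end{thebibliography}

\end{document}
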